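\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2(\RR)}

\begin{document}

\title[Actions of non-unimodular groups]{Volume preserving codimension one actions of non-unimodular Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

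\begin{abstract}
We study locally free, volume preserving actions of a non-unimodular Lie group $G$ of dimension $n$ on a closed manifold of dimension $n+1$. For the affine group of the line, Ghys proved that they are homogeneous. We show that this fails for a completely solvable group of dimension $5$. We then prove that, for every $G$, the orbit foliation is transversely affine or projective. When $G$ is completely solvable:
\begin{itemize}
\item either the action is homogeneous, which is always the case if $[G,G]$ is abelian,
\item or it fibers over the standard action of the affine group on a compact quotient of $\SLt$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A locally free action of a Lie group $G$ on a closed manifold $M$ has \emph{codimension one} if $\dim M=\dim G+1$. It is \emph{homogeneous} if $M$ is the quotient $\Gamma\backslash H$ of a Lie group by a cocompact lattice, and $G$ acts by right translations through a morphism $G\to H$. Ghys \cite{Gh} proved that the volume preserving codimension one actions of the orientation preserving affine group of the line are homogeneous, and Asaoka \cite{As} showed that the invariant volume is needed. The affine group is not unimodular, so an invariant volume forces a one-parameter subgroup to expand the direction transverse to the orbits at a constant rate. The same happens for every non-unimodular group, which raises the following problem.

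\vspace{.4cm}
\noindent\textbf{Homogeneity problem.} \textit{Is every volume preserving, locally free, codimension one action of a non-unimodular Lie group on a closed manifold homogeneous?}
\vspace{.4cm}

Positive answers are known under restrictions on $G$. Belliart and Birembaux \cite{BB} treated the groups in which some $\ad X$ has $0$ as a simple eigenvalue and all its other eigenvalues on one side of the imaginary axis. Yamakawa and Tsuchiya \cite{YT} treated semidirect products of $\RR^m$ and $\RR^n$ satisfying additional conditions. Non-unimodular groups are also the subject of \cite{Be}, with which we have not been able to compare our statements in detail. For the parallel question about simple groups of higher rank, see \cite{AS}.

We show that the answer is negative, even if $G$ is \emph{completely solvable}, meaning that $G$ is solvable and every $\ad Z$ has real spectrum. In Section \ref{sec:ex}, each nonzero holomorphic $1$-form on a certain arithmetic surface gives an analytic action of a group of dimension $5$ which is not $C^1$ conjugate to a homogeneous one (Theorem \ref{thm:ex}).

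The rest of the paper establishes what remains true. With no further hypothesis on $G$, the orbit foliation is transversely affine or transversely projective (Theorem \ref{thm:trans}). If $G$ is completely solvable, every non-homogeneous action has the same shape as our example. It fibers over a compact quotient of $\SLt$, the fibers are the orbits of a normal subgroup $K$, and $\fsl(\RR)$ acts non-trivially on the Lie algebra of $K$ (Theorem \ref{thm:solv}). In particular, the answer is positive for all completely solvable groups with abelian commutator subgroup (Corollary \ref{cor}). We do not classify the exceptional actions up to conjugacy.

In starting from a single element, we follow Barbot and Maquera \cite{BM}. They take an object determined uniquely by one Anosov element, such as its splitting or the affine structure on its one-dimensional unstable leaves. They then carry its invariance along an ascending chain of subalgebras of the nilradical until it reaches the whole group. Our object is the transverse direction determined by one expanding element. That element is not in the nilradical, and it may contract the orbits much faster than it expands the transverse direction, so the object is a priori not differentiable. An entropy inequality (Lemma \ref{le:entropy}) lets us control it nevertheless, by a cohomological argument along a chain of ideals.

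Twisted leafwise cohomology is a standard tool for such problems, see \cite{Ma}. Solving a cohomological equation along one flow and recovering regularity from the cocycle identity is an idea used in \cite{MM}. Comparing the entropies of a system, a factor and the fibers is familiar from \cite{BRW}.

\section{Preliminaries}

\subsection{Definitions and notations}

Everything is $C^\infty$ unless stated otherwise. The group $G$ is connected, simply connected and non-unimodular. It acts on the right, locally freely and with codimension one, on a closed connected manifold $M$. It preserves a volume form $\mu$ of total mass $1$. We regard its Lie algebra $\fg$ as an algebra of vector fields on $M$. We denote by $\fn$ the nilradical of $\fg$ and by $N$ the corresponding subgroup. The action is homogeneous exactly when there is a vector field $Y$, transverse to the orbits, such that $\fg\oplus\RR Y$ is a Lie algebra.

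Put $\delta(Z)=\operatorname{tr}\ad Z$. Contracting $\mu$ with a basis of $\fg$ gives a nonsingular $1$-form $\omega$ which defines the orbit foliation and satisfies $L_Z\omega=\delta(Z)\omega$ for $Z\in\fg$.

We use the basis $x_0,u_0,y_0$ of $\fsl=\fsl(\RR)$ given by
$$x_0=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad u_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad y_0=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Thus $[x_0,u_0]=u_0$, $[x_0,y_0]=-y_0$ and $[u_0,y_0]=2x_0$. The algebra $\fb=\langle x_0,u_0\rangle$ is that of the affine group.

\subsection{Weights}

Since $\delta$ vanishes on a Levi factor, there is an element $X$ of the radical of $\fg$ with $\delta(X)=1$. Fix one, and let $\varphi_t$ be its flow. Then
\begin{equation}\label{eq:flow}
\varphi_t(x\exp Z)=\varphi_t(x)\exp(e^{-t\ad X}Z),\qquad \varphi_t^*\omega=e^t\omega .
\end{equation}
For a finite-dimensional $\fg$-module $(V,\rho)$, let $V_a$ be the sum of the generalized eigenspaces of $\rho(X)$ for the eigenvalues of real part $a$. Put $\fg_+=\bigoplus_{a>0}\fg_a$ and $\fg_-=\bigoplus_{a<0}\fg_a$. Both lie in $[X,\fg]\subset\fn$. We shall use two ideals of $\fg$:
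\begin{itemize}
\item the subalgebra $\fii$ generated by $\fg_+$ and $\fg_-$, which is normalized by $\fg_0$;
\item the ideal $\fj$ generated by $\fg_-$.
\end{itemize}
We have $\fj\subset\fii\subset\fn$ and $\fg=\fg_0+\fii$.

Put $u=-\operatorname{tr}(\ad X|_{\fg_-})\geq0$. By \eqref{eq:flow}, the positive Lyapunov exponents of $\varphi_1$ add up to $1+u$ for every invariant measure.

\subsection{Cocycles}

A \emph{cocycle} with values in $(V,\rho)$ is a linear map $c$ from $\fg$ to the $V$-valued functions, or distributions, on $M$ such that
\begin{equation}\label{eq:cocycle}
(Z+\rho(Z))\,c(W)-(W+\rho(W))\,c(Z)=c([Z,W]).
\end{equation}
The \emph{coboundary} of $f$ is $df(Z)=Zf+\rho(Z)f$. If $c(X)=0$, then \eqref{eq:cocycle} integrates to
\begin{equation}\label{eq:eigen}
c(Z)\circ\varphi_t=e^{-t\rho(X)}\,c(e^{t\ad X}Z).
\end{equation}

Let $Y$ be a vector field with $\omega(Y)=1$. Then
\begin{equation}\label{eq:cY}
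[Z,Y]=-\delta(Z)Y+c_Y(Z),\qquad c_Y(Z)\in C^\infty(M,\fg).
\end{equation}
By the Jacobi identity, $c_Y$ is a cocycle with values in $\fg$ for $\rho=\ad+\delta$. For $f\in C^\infty(M,\fg)$ we have $c_{Y+f}=c_Y+df$. If $c_Y$ is constant on $M$, the action is homogeneous.

\subsection{Examples}\label{sec:ex}

The form $x^2+y^2-3z^2$ is anisotropic over $\mathbb Q$. Its integral orthogonal group therefore provides a torsion free cocompact lattice $\Gamma\subset\mathrm{PSL}_2(\RR)$ which preserves a lattice $\Lambda$ in the adjoint representation $\RR^3$. Put
$$M=(\Gamma\ltimes\Lambda)\backslash(\mathrm{PSL}_2(\RR)\ltimes\RR^3).$$
This is a torus bundle over $M_0=\Gamma\backslash\mathrm{PSL}_2(\RR)$, the unit tangent bundle of a closed hyperbolic surface $\Sigma$.

In this subsection $X,U,Y$ are the fields on $M$ given by $x_0,u_0,y_0\in\fsl$. We write $v_0,v_1,v_{-1}$ for the fields given by the same three elements in $\RR^3$. The completely solvable algebra $\fb\ltimes\RR^3=\langle X,U,v_1,v_0,v_{-1}\rangle$ defines a homogeneous action of codimension one.

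Let $h(z)\,dz$ be a holomorphic $1$-form on $\Sigma$, lifted to the upper half-plane. The function $F(g)=h(g\cdot i)\,g'(i)$ descends to $M_0$. Write $F=P+iQ$, and put
$$X'=X-Qv_0+Pv_1,\qquad U'=U+Pv_0+Qv_1 .$$

\begin{theorem}\label{thm:ex}
The fields $X',U',v_1,v_0,v_{-1}$ generate an analytic, locally free, volume preserving action on $M$ of the non-unimodular group with Lie algebra $\fb\ltimes\RR^3$. If $h\neq0$, this action is not $C^1$ conjugate to any homogeneous action.
\end{theorem}

\begin{proof}
Fix $g$ and put $k=(h\circ g)g'$. Then $F(g\exp tx_0)=e^tk(e^ti)$ and $F(g\exp su_0)=k(i+s)$. Since $k$ is holomorphic, $XF-iUF=F$, that is
$$XP+UQ=P,\qquad XQ-UP=Q .$$
Using $[X,v_j]=jv_j$, $[U,v_0]=-v_1$ and $[U,v_1]=0$, we get
$$[X',U']=U+(XP+UQ)v_0+(XQ-UP)v_1=U'.$$
The $v_j$ annihilate $P$ and $Q$. Hence the other brackets are unchanged, and the five fields are divergence free. They are independent at every point, and $\operatorname{tr}\ad X'=1$. This proves the first claim.

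Let $\psi_t$ be the flow of $X'$. It preserves the bundle $E$ spanned by $X',U',v_0,v_1$. Modulo $E$ we have $[X',v_{-1}]=-v_{-1}$ and $[X',Y]=-Y+Qv_{-1}$. Therefore
$$\psi_t^*v_{-1}=e^{-t}v_{-1},\qquad \psi_t^*Y\equiv e^{-t}\Big(Y+\Big(\int_0^tQ\circ\psi_s\,ds\Big)v_{-1}\Big)\pmod E .$$

Suppose that the action is $C^1$ conjugate to a homogeneous one. Then there is a continuous transverse field $Y'$ such that $\psi_t^*$ preserves the vector space $\fg\oplus\RR Y'$. Write $Y'\equiv\alpha Y+fv_{-1}$ modulo $E$, with $\alpha,f$ continuous and, after a change of sign, $\alpha>0$. For some $\lambda$ we have $\psi_t^*Y'\equiv e^{\lambda t}Y'$ modulo $\fg$. As $\log\alpha$ is bounded, $\lambda=-1$ and $\alpha$ is $\psi_t$-invariant. So $\psi_t^*Y'\equiv e^{-t}(Y'+\kappa t\,v_{-1})$ modulo $E$, for a constant $\kappa$. Comparing the two formulas gives
$$\alpha\int_0^tQ\circ\psi_s\,ds=\kappa t+f-f\circ\psi_t .$$
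Consequently the integral of $Q$ over every periodic orbit of $X$ in $M_0$ has the sign of $\kappa$, and vanishes if $\kappa=0$.

But this integral is minus the period of $\operatorname{Re}(h\,dz)$ on the corresponding oriented closed geodesic. Some period is nonzero, and it changes sign when the geodesic is reversed. This is a contradiction.
\end{proof}

\section{Cocycles of weight at least one}

We return to the general setting. This section is devoted to the following normal form. For $A\in\fg_0$ and $T\in\operatorname{Hom}(\fg,V)$, put $\sigma(A)T=T\circ\ad A-\rho(A)\circ T$.

\begin{theorem}\label{thm:normal}
Let $V$ be a finite-dimensional $\fg$-module with $V_a=0$ for all $a<1$, and let $c_0$ be a smooth cocycle with values in $V$. There is $f\in C^\infty(M,V)$ such that $c=c_0+df$, seen as a map $M\to\operatorname{Hom}(\fg,V)$, satisfies:
\begin{enumerate}
\item $c(\fg_a)\subset V_a$ for every $a$;
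\item $Zc=0$ for $Z\in\fii$;
\item $Ac=\sigma(A)c$ for $A\in\fg_0$.
\end{enumerate}
\end{theorem}

\subsection{Entropy}

On a factor where $\fg_-$ acts trivially, only the transverse direction produces entropy. This limits the rate at which such a factor can be contracted.

\begin{lemma}\label{le:entropy}
Let $\fl$ be an $\ad X$-invariant subalgebra with $\fg_-\subset\fl\subset\fii$. Let $W\in\fii$ normalize $\fl$, and assume that $e^{\tau\ad X}W\equiv e^{a\tau}W$ modulo $\fl$ for some $\tau>0$ and $a>1$. Then every $\fl$-invariant function in $L^2(M)$ is $W$-invariant.
\end{lemma}

\begin{proof}
Let $L=\exp\fl$, and let $\mathcal A$ be the $\sigma$-algebra of $L$-invariant Borel sets. Let $\mathcal F$ be the set of convolutions, along the flow of $W$, of bounded $L$-invariant Borel functions with elements of $C_c^\infty(\RR)$. Its elements are $L$-invariant and have bounded $W$-derivatives of all orders. They are dense among the $\fl$-invariant $L^2$ functions.

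Let $\Omega\in\mathcal A$ be the essential union of the sets $\{WF\neq0\}$, for $F\in\mathcal F$. We must show that $\mu(\Omega)=0$. Assume the contrary, and let $\nu$ be the normalized restriction of $\mu$ to $\Omega$. As $\mathcal F$ is stable under $\varphi_{\pm\tau}$ and under the flow of $W$, the measure $\nu$ is invariant under these maps, and under $L$.

Fix $\varepsilon>0$. Choose $F_1,\dots,F_p\in\mathcal F$ and $\eta>0$ such that the union of the sets $E_i=\{|WF_i|\geq2\eta\}$ has $\nu$-measure greater than $1-\varepsilon$. Choose $\ell>0$ with $\ell\sup|W^2F_i|\leq\eta$ for all $i$. Let $t$ be a positive multiple of $\tau$, and put $\Lambda=e^{at}$. For a partition $\mathcal R$, write $\mathcal R^n=\bigvee_{j=0}^{n-1}\varphi_{-jt}\mathcal R$.

\smallskip
\emph{Entropy of the factor.} Let $\mathcal Q\subset\mathcal A$ be a finite partition such that each $E_i$ is a union of atoms, and each $F_i$ varies by less than $\eta\ell/\Lambda$ on each atom. Draw $x$ with law $\nu$ and, independently, $s$ uniformly in $[0,\ell)$. The point $x'=x\exp(sW)$ has law $\nu$. Let $q_j$ be the atom of $\mathcal Q$ containing $\varphi_{-jt}(x')$, and put $d_j=\lfloor\Lambda^js/\ell\rfloor$.

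By \eqref{eq:flow}, $\varphi_{-jt}(x')$ lies in the $L$-orbit of $\varphi_{-jt}(x)\exp(\Lambda^jsW)$. Given $x$ and $d_j$, the parameter $\Lambda^js$ lies in a known interval of length $\ell$. If $q_j\subset E_i$, then $F_i$ is monotone on this interval, with slope at least $\eta$ in absolute value. So $q_j$ determines the parameter to within $\ell/\Lambda$, and leaves at most two values for $d_{j+1}$. In any case at most $\Lambda+2$ values are possible. Since $d_0=0$, the chain rule for entropy gives
\begin{align*}
n\log\Lambda\leq H(d_n\mid x)&\leq H(q_0,\dots,q_{n-1})+\sum_{j<n}H(d_{j+1}\mid x,d_j,q_j)\\
&\leq H_\nu(\mathcal Q^n)+n\big(\log2+\varepsilon\log(\Lambda+2)\big).
\end{align*}

\emph{Entropy of the fibers.} We claim that some finite partition $\mathcal P$ of $M$ satisfies
$$H_\nu(\mathcal P^n\mid\mathcal A)\geq ntu-O(1).$$
This is trivial if $\fg_-=0$. Otherwise, let $\alpha$ be the automorphism of $G_-=\exp\fg_-$ with differential $e^{-t\ad X}$. It is expanding, with Jacobian $e^{tu}$. Take a small open neighborhood $B$ of the identity in $G_-$ with $\overline B\subset\alpha(B)$. By local freeness and compactness, there is $r>0$ such that $d(x,xg)\geq r$ for all $x\in M$ and $g\in\alpha(\overline B)\setminus B$. Let the atoms of $\mathcal P$ have diameter less than $r$.

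If $g\in B$ and $x,xg$ lie in the same atom of $\mathcal P^n$, induction shows that $\alpha^j(g)\in B$ for all $j<n$. Choose a neighborhood $B_0$ of the identity with $B_0^{-1}B_0\subset B$. For every atom $C$ of $\mathcal P^n$ and every $x$, the set $\{g\in B_0:xg\in C\}$ then lies in a translate of $\alpha^{-(n-1)}(B)$. So the average of $1_C$ over $B_0$ is uniformly $O(e^{-ntu})$. Since $G_-\subset L$, this average has the same conditional expectation on $\mathcal A$ as $1_C$. The claim follows.

\smallskip
Now $H_\nu(\mathcal P^n\vee\mathcal Q^n)\geq H_\nu(\mathcal Q^n)+H_\nu(\mathcal P^n\mid\mathcal A)$. With Ruelle's inequality \cite{Ru}, we obtain
$$at-\log2-\varepsilon\log(e^{at}+2)+tu\ \leq\ h_\nu(\varphi_t)\ \leq\ t(1+u).$$
Divide by $t$, let $t\to\infty$, and then let $\varepsilon\to0$. We get $a\leq1$, a contradiction.
\end{proof}

\subsection{An ascending chain of ideals}

Let $\fe=\RR X\oplus\fii$. Let $\mathcal H$ be the orthogonal complement of the $\fii$-invariant functions in $L^2(M,\mathbb C)$. It is $G$-invariant. We denote by $\mathcal H^\infty$ its space of smooth vectors for $\fe$.

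\begin{lemma}\label{le:chain}
If $V$ is as in Theorem \ref{thm:normal}, then $H^1(\fe;\mathcal H^\infty\otimes V)=0$.
\end{lemma}

\begin{proof}
The algebra $\fe$ is solvable and $\fii=[\fe,\fe]$. By Lie's theorem and the long exact sequence, we may replace $V$ by a complex line on which $\fii$ acts trivially and $X$ acts by a scalar $\kappa$ with $\operatorname{Re}\kappa\geq1$.

Refine the upper central series of $\fii$ to a chain of ideals of $\fe$,
$$0=\fii_0\subset\fii_1\subset\dots\subset\fii_q=\fii,\qquad[\fii,\fii_k]\subset\fii_{k-1},$$
with each $\fii_k/\fii_{k-1}$ irreducible under $\ad X$. Let $\mathcal H_k$ be the space of $\fii_{k-1}$-invariant $L^2$ functions orthogonal to the $\fii_k$-invariant ones. These spaces are invariant under the group generated by $\fe$, and $\mathcal H=\bigoplus\mathcal H_k$. So it is enough to consider a cocycle $b$ with values in $\mathcal H_k^\infty$. On $\mathfrak z=\fii_k/\fii_{k-1}$ we have $e^{t\ad X}=e^{at}R_t$, where $R_t$ is a periodic or trivial group of isometries of a Euclidean norm.

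Put
$$f=-\int_0^\infty e^{-\kappa t}\,b(X)\circ\varphi_{-t}\,dt\in\mathcal H_k,\qquad c=b+df .$$
This is a distribution-valued cocycle with $c(X)=0$. We shall prove that $c=0$. The equation $df=-b$ then shows that $f$ is a smooth vector, and the lemma follows.

\emph{Step 1: reduction to $\mathfrak z$.} We show by induction on $l\leq k-1$ that $b(\fii_l)=0$. For $Z\in\fii_l$ and $W\in\fii_k$, the identity \eqref{eq:cocycle} gives $Wb(Z)=Zb(W)+b([W,Z])=0$. So $b(Z)$ is $\fii_k$-invariant and lies in $\mathcal H_k$, hence vanishes. Therefore $c(\fii_{k-1})=0$, and
\begin{equation}\label{eq:commute}
Wc(Z)=Zc(W)\qquad\text{for } W\in\fii_k,\ Z\in\fii .
\end{equation}
It now suffices to prove that $c(\fii_k)=0$. Indeed, $c(Z)$ is then $\fii_k$-invariant for every $Z\in\fii$. Its convolutions with test functions on $\exp\fii$ are $\fii_k$-invariant elements of $\mathcal H_k$, so they vanish.

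\emph{Step 2: small weights.} Let $Z\in\fii\cap\fg_{a'}$ with $a'<\operatorname{Re}\kappa$. By \eqref{eq:flow} we can differentiate $f$ along $Z$ under the integral, so $c(Z)\in L^2$. By \eqref{eq:eigen},
$$\|c(Z)\|=|e^{-\kappa t}|\,\|c(e^{t\ad X}Z)\|\longrightarrow0\qquad(t\to+\infty).$$
Thus $c(Z)=0$. This settles the case $a<\operatorname{Re}\kappa$. It also shows that $c(\fg_-)=0$ in all cases.

\emph{Step 3: the case $a=\operatorname{Re}\kappa$.} The vector group $\mathfrak z$ acts unitarily on $\mathcal H_k$ without nonzero invariant vector. Let $\Pi_r$ be its spectral projection for the ball of radius $r$ in $\mathfrak z^*$. For $W\in\mathfrak z$, the distribution $\Pi_rc(W):=\Pi_rb(W)+W\Pi_rf$ lies in $L^2$. Let $m(r)$ be the sum of the $\|\Pi_rc(W)\|^2$ over an orthonormal basis of $\mathfrak z$.

Composition with $\varphi_t$ is unitary and conjugates $\Pi_r$ to $\Pi_{e^{-at}r}$. By \eqref{eq:eigen}, it sends $c(W)$ to $e^{(a-\kappa)t}c(R_tW)$, where the scalar factor has modulus one. Hence $m$ is constant. As there is no invariant vector, $m(r)\to0$ when $r\to0$. So $m=0$, and letting $r\to\infty$ gives $c(W)=0$.

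\emph{Step 4: the case $a>\operatorname{Re}\kappa$.} Here $a>1$. Let $W\in\fii_k$. By \eqref{eq:commute} and Step 2, $c(W)$ is invariant under the subalgebra $\fl=\fg_-+\fii_{k-1}$. Its convolution with a test function on $\mathfrak z$ lies in $\mathcal H_k$. This convolution is still $\fl$-invariant, because $\mathfrak z$ is central in $\fii/\fii_{k-1}$. Lemma \ref{le:entropy} applies to every element of $\fii_k$, with $\tau$ a period of $R_t$. So the convolution is $\fii_k$-invariant, hence zero. Therefore $c(W)=0$.
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Put
\begin{equation}\label{eq:f}
f=-\int_0^\infty e^{-t\rho(X)}\,c_0(X)\circ\varphi_{-t}\,dt .
\end{equation}
This function is continuous, and it is the only $L^2$ solution of $Xf+\rho(X)f=-c_0(X)$. The distribution-valued cocycle $c=c_0+df$ satisfies $c(X)=0$.

Let $\pi$ be the orthogonal projection onto $\mathcal H$. By Lemma \ref{le:chain} and the uniqueness of $f$, we have $\pi c_0+d(\pi f)=0$ on $\fe$. For $Z\in\fii$ we also have $Zf=Z\pi f$, whence
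$$c(Z)=(1-\pi)\big(c_0(Z)+\rho(Z)f\big).$$
As $1-\pi$ is a conditional expectation, $c(Z)$ is a bounded $\fii$-invariant function. For $Z\in\fg_0$ we can differentiate \eqref{eq:f} under the integral, so $c(Z)$ is bounded too. Boundedness and \eqref{eq:eigen} imply (1). In particular $c(\fg_0)=0$, which gives (2). Then \eqref{eq:cocycle} gives (3).

It remains to see that $f$ is smooth. By (2) and (3), all the iterated $\fg$-derivatives of $c$ are in $L^\infty$. The same holds for $f$, since $Zf=c(Z)-c_0(Z)-\rho(Z)f$. The convolutions of $f$ along $G$ with an approximate identity converge uniformly to $f$, and their $\fg$-derivatives of each order are uniformly bounded. By interpolation, $f$ is smooth along the orbits, with derivatives continuous on $M$.

The bundle spanned by $\fg_0\oplus\fg_+$ is tangent to a smooth $\varphi_t$-invariant foliation. On this bundle $D\varphi_t$ grows at most polynomially for $t\geq0$. On the quotient bundle it expands exponentially, by \eqref{eq:flow}. So there is a complementary strong unstable foliation with uniformly smooth leaves \cite{HPS}. Along these leaves the maps $\varphi_{-t}$, $t\geq0$, have uniformly bounded derivatives of each order. Hence \eqref{eq:f} is uniformly smooth along them.

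By Journ\'e's theorem \cite{Jo}, a function which is uniformly smooth along two complementary continuous foliations with uniformly smooth leaves is smooth. This completes the proof.
\end{proof}

\section{The transverse structure}

\begin{theorem}\label{thm:trans}
Let $G$ be any non-unimodular group acting as above. There is a smooth vector field $Y$ with $\omega(Y)=1$ such that the forms $\omega_1=L_Y\omega$ and $\omega_2=L_Y^2\omega$ satisfy
\begin{equation}\label{eq:MC}
d\omega=\omega\wedge\omega_1,\qquad d\omega_1=\omega\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_2 .
\end{equation}
Either $\omega_2=0$, and the orbit foliation is transversely affine; or $\omega,\omega_1,\omega_2$ are independent at every point, and it is transversely projective.
\end{theorem}

For the interpretation of \eqref{eq:MC} as a transverse structure, see \cite{Go}. We begin with the construction of $Y$.

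\begin{proposition}\label{pro:Y}
There is a smooth $Y$ with $\omega(Y)=1$ for which the reduction $D$ of $c_Y$ modulo $\fj$ has the following properties.
\begin{enumerate}
\item $D$ vanishes on $\fg_0$ and on $\fj$, and maps $\fg_a$ to $(\fg/\fj)_{a-1}$, the grading being that of $\ad X$.
\item $YD=0$, $ZD=0$ for $Z\in\fii$, and $AD=\sigma(A)D$ for $A\in\fg_0$.
\item If $G$ is completely solvable, $D$ is constant on $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The module $V=\fg/\fj$ with $\rho=\ad+\delta$ has all its weights at least $1$. Apply Theorem \ref{thm:normal} to the reduction of any cocycle $c_{Y_0}$, and add to $Y_0$ a lift of $f$. This gives (1) and (2), except for $D(\fj)=0$ and $YD=0$.

For $Z\in\fj$ we have $\rho(Z)=0$ and $ZD=0$. So \eqref{eq:cocycle} gives $D([A,Z])=(A+\rho(A))D(Z)$ for all $A\in\fg$. The elements of $\fj$ on which $D$ vanishes identically thus form an ideal. It contains $\fg_-$, so it equals $\fj$.

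The field $[X,Y]+Y$ takes its values in $\fj$, so it annihilates $D$. Hence $X(YD)=(\sigma(X)-1)YD$. Now $YD$ is bounded and takes its values in $\bigoplus_a\operatorname{Hom}(\fg_a,V_a)$, where $\sigma(X)$ has imaginary spectrum. Therefore $YD=0$.

Finally, for $A\in\fg_0$ the curve $e^{t\sigma(A)}D(x)=D(x\exp tA)$ is bounded. If $G$ is completely solvable, $\sigma(A)$ has real spectrum, so this curve is constant. Then $D$ is annihilated by $\fg$ and by $Y$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Take $Y$ as in Proposition \ref{pro:Y}, and regard $D(x)$ as an endomorphism of $\fg/\fj$. Put $\omega_k=L_Y^k\omega$. From \eqref{eq:cY} and $YD=0$ we get, by induction on $k\geq1$,
\begin{equation}\label{eq:omegak}
\omega_k(Y)=0,\qquad\omega_k(Z)=-\delta(D^{k-1}Z)\quad(Z\in\fg).
\end{equation}

We claim that $\omega_3=0$. Fix $x\in M$, and let $\fg'=\{A\in\fg:(AD)(x)=0\}$. This is the sum of $\fii$ and the stabilizer of $D(x)$ in $\fg_0$, so it is a graded subalgebra. For $Z\in\fii$, the field $c_Y(Z)=[Z,Y]$ annihilates $D$. Hence $D(x)$ takes its values in $\fg'/\fj$. For $Z,W\in\fg'$, the derivative terms in \eqref{eq:cocycle} vanish at $x$. What remains is the Jacobi identity for the bracket
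$$[Z,y]=-\delta(Z)y+D(x)Z$$
on $\fh'=(\fg'/\fj)\oplus\RR y$.

Let $\mathfrak m$ be the largest ideal of $\fh'$ contained in the codimension one subalgebra $\fg'/\fj$. By a classical theorem of Lie (see \cite{Ho}), $\dim\fh'/\mathfrak m\leq3$. If we give $y$ the degree $-1$, then $\ad y$ lowers degrees by one, so it is nilpotent. Hence $(\ad y)^3\fh'\subset\mathfrak m$. The $y$-component of $(\ad y)^3Z$ is $\delta(D(x)^2Z)$, which therefore vanishes for $Z\in\fg'$. It also vanishes for $Z\in\fg_0$, and $\fg=\fg'+\fg_0$. This proves the claim.

Contracting $\omega\wedge d\omega=0$ with $Y$ gives the first equation of \eqref{eq:MC}. The other two follow by applying $L_Y$ twice, since $\omega_3=0$.

The map $\delta\circ D:M\to\fg^*$ is constant along $Y$ and $\fii$, and satisfies a homogeneous linear differential equation along each $A\in\fg_0$. So it vanishes everywhere or nowhere. Suppose it vanishes nowhere. On $\fg$, the form $\omega_2$ is then nonzero and supported on $\fg_1$, while $\omega_1=-\delta$ is supported on $\fg_0$. The three forms are therefore independent.
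\end{proof}

\section{Actions of completely solvable groups}

\begin{center}
\textbf{In this section $G$ is completely solvable.}
\end{center}

\begin{theorem}\label{thm:solv}
The action is homogeneous, unless both of the following hold.
\begin{enumerate}
\item $\fg=\fb\ltimes\fk$, and the action of $\fb$ on the ideal $\fk$ is the restriction of a non-trivial action of $\fsl$ by derivations.
\item The orbits of $K=\exp\fk$ are compact. They are the fibers of an equivariant fibration of $M$ over a compact quotient $\Gamma_1\backslash\SLt$, on which $G/K$ acts by right translations.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $[\fg,\fg]$ is abelian, or if $\delta$ is not a root of $\fg$, the action is homogeneous.
\end{corollary}

\begin{proof}
In case (1), $\fk$ contains an eigenvector $v$ of $x_0$ with negative eigenvalue such that $[u_0,v]\neq0$. Both $u_0$ and $v$ lie in $[\fg,\fg]$. Moreover $x_0$ has trace zero on $\fk$, so $\delta$ is the root of $u_0$ in $\fg/\fk$.
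\end{proof}

We now prove Theorem \ref{thm:solv}. Keep $Y$ from Proposition \ref{pro:Y}. Since $\mu$ is invariant, the mean value $\bar c=\int_Mc_Y\,d\mu$ is a constant cocycle. So the formula $[Z,y]=-\delta(Z)y+\bar c(Z)$ makes $\fh=\fg\oplus\RR y$ a Lie algebra. As $D$ is constant, $c_Y\equiv\bar c$ modulo $\fj$ at every point. We treat separately the two cases of Theorem \ref{thm:trans}.

\subsection{The projective case}

Assume $\omega_2\neq0$. By \eqref{eq:MC}, the form $\Theta=\omega\,y_0-\omega_1x_0-\frac12\omega_2u_0$ satisfies the Maurer--Cartan equation of $\fsl$. By \eqref{eq:omegak}, it is constant on $Y$ and on each $Z\in\fg$. Hence $p(Z)=\Theta(Z)$ and $p(y)=y_0$ define a surjective morphism $p:\fh\to\fsl$, with $p^{-1}(\fb)=\fg$. Its kernel $\fk$ is solvable. The Levi decomposition gives $\fh=\fsl\ltimes\fk$ and $\fg=\fb\ltimes\fk$.

If $\fsl$ acts trivially on $\fk$, we start again with $X=x_0$. For this choice $\fg_-=0$, so $\fj=0$. By Proposition \ref{pro:Y}(3) the cocycle $c_Y$ is constant, and the action is homogeneous. Otherwise (1) holds, and we prove (2).

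Put $S=\SLt$. The form $\Theta$ defines a Lie foliation whose leaves are the $K$-orbits. By Fedida's theorem (see \cite{Go}), its developing map $\mathcal D:\widetilde M\to S$ is a fibration whose fibers are the lifted leaves. This map is equivariant on the left under a morphism from $\pi_1(M)$ onto a subgroup $\Gamma_1\subset S$, and on the right under $G\to S$. It suffices to show that $\Gamma_1$ is discrete.

Let $\mathfrak c$ be the Lie algebra of the closure of $\Gamma_1$. The map $x\mapsto\Ad(\mathcal D(x))^{-1}\mathfrak c$ descends to an equivariant map from $M$ to a Grassmannian. There, the recurrent points of $x_0$ and of $u_0$ are fixed points, because these elements have real spectrum. By Poincar\'e recurrence and continuity, every conjugate of $\mathfrak c$ is $\fb$-invariant. Thus $\mathfrak c$ is an ideal, and $\Gamma_1$ is discrete or dense.

Since $K$ is solvable, its orbit equivalence relation on $(M,\mu)$ is amenable, and so is the restriction of this relation to a small transversal. The map $\mathcal D$ identifies this restriction with the orbit relation of $\Gamma_1$ on an open subset of $S$. If $\Gamma_1$ were dense, this open set would meet every orbit, and $\Gamma_1$ would act amenably on $S$. But if a countable subgroup of a connected Lie group acts amenably by translations, then the identity component of its closure is solvable \cite{CG,Zi}. So $\Gamma_1$ is discrete, which proves (2).

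\subsection{The affine case}

Assume $\omega_2=0$. We show that the action is homogeneous. The idea is to make the deck group $\Gamma=\pi_1(M)$ act by polynomial maps.

\begin{lemma}\label{le:coord}
There is an identification of $\widetilde M$ with $\RR\times G$, where $G$ acts by right translations, in which each $\gamma\in\Gamma$ has the form
$$\gamma(z,g)=(\gamma z,\ \theta_\gamma(z)\,g).$$
The class $a_\gamma\in G/N$ of $\theta_\gamma(z)$ does not depend on $z$. The map $z\mapsto\gamma z$ is affine with slope $e^{-\delta(a_\gamma)}$, where $\delta$ also denotes the associated morphism $G/N\to\RR$.
\end{lemma}

\begin{proof}
We first check that $c_Y$ takes its values in $\fn$. By \eqref{eq:omegak}, $\delta\circ\bar c=0$. Hence $[\fh,\fh]\subset\ker\delta\oplus\RR y$, and the commutator of the latter algebra lies in $\fg$. So $\fh$ is solvable. For $Z\in\fii$, the element $\bar c(Z)=[Z,y]$ lies in $[\fh,\fh]$. It is therefore $\ad$-nilpotent and belongs to $\fn$. Since $c_Y\equiv\bar c$ modulo $\fj$ and $D(\fg_0)=0$, the assertion follows.

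The form $\omega_1$ is closed. On $\widetilde M$ write $\omega_1=-dr$, so that $Yr=0$ and $Zr=\delta(Z)$. By \eqref{eq:MC}, $e^{-r}\omega=dz$ for a function $z$. The field $\widehat Y=e^rY$ is complete and $dz(\widehat Y)=1$. So $\widetilde M$ is the product of $\RR$ with a level set of $z$. The level sets are thus connected and simply connected, and each is a free $G$-orbit. Let $s(z)$ be an integral curve of $\widehat Y$, and identify $(z,g)$ with $s(z)g$.

We have $[Z,\widehat Y]=e^rc_Y(Z)$, which takes its values in $\fn$. Also $\widehat Y=\partial_z$ along $g=e$, and $[\fg,\fg]\subset\fn$. Hence $\widehat Y$ projects to $\partial_z$ on $\RR\times G/N$. Each $\gamma$ commutes with $G$ and preserves $\omega$ and $Y$. It adds a constant to $r$, so it multiplies $\widehat Y$ by a constant. Therefore $\gamma$ is affine in $z$, and $\theta_\gamma$ is constant modulo $N$. Finally $r\circ\gamma=r+\delta(a_\gamma)$, which gives the slope.
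\end{proof}

Let $N=N^1\supset N^2\supset\cdots$ be the lower central series. Let $\mathcal N_k$ be the group of maps $(z,g)\mapsto(z,n(z)g)$ with $n\in C^\infty(\RR,N^k)$. Let $\mathcal G$ be the group of maps
$$(z,g)\mapsto(\lambda z+t,\ \exp(P(z))\,g_0\,g),$$
where $\lambda>0$, $t\in\RR$, $g_0\in G$, and $P:\RR\to\fn$ is a polynomial. All these maps commute with $G$. The group $\mathcal G$ normalizes each $\mathcal N_k$, and $\Gamma\subset\mathcal N_1\mathcal G$ by Lemma \ref{le:coord}.

\begin{lemma}\label{le:poly}
After conjugation by an element of $\mathcal N_1$, the group $\Gamma$ is contained in $\mathcal G$.
\end{lemma}

\begin{proof}
Assume $\Gamma\subset\mathcal N_k\mathcal G$. We shall conjugate $\Gamma$ into $\mathcal N_{k+1}\mathcal G$, which proves the lemma by induction.

Let $A$ be the vector space $N^k/N^{k+1}$. Write $\gamma=b_\gamma p_\gamma$ with $b_\gamma\in\mathcal N_k$ and $p_\gamma\in\mathcal G$. The class of $b_\gamma$ in $C^\infty(\RR,A)/\Pol(\RR,A)$ is well defined, where $\Pol$ denotes polynomials. It is a $1$-cocycle of $\Gamma$ for the action $\gamma\cdot b=\Ad(a_\gamma)\,b\circ\gamma^{-1}$. If this cocycle is a coboundary, conjugation by a suitable element of $\mathcal N_k$ achieves our aim.

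Since $\Gamma$ is finitely presented, the cocycle lifts to a cocycle with values in the quotient $C^\infty(\RR,A)/\Pol_{<m}(\RR,A)$, for all large $m$. The $m$-th derivative identifies this module with $C^\infty(\RR,A)$, endowed with the action
$$\gamma\cdot b=\rho(a_\gamma)\,b\circ\gamma^{-1},\qquad \rho=e^{m\delta}\Ad .$$
By restriction to $g=e$, this is in turn the module of smooth maps $\beta:\widetilde M\to(A,\rho)$ with zero coboundary $d\beta$. On it, $\Gamma$ acts by $\beta\mapsto\beta\circ\gamma^{-1}$.

Let $(\beta_\gamma)$ be a $1$-cocycle in this last module. A partition of unity gives a smooth $F:\widetilde M\to A$ with $F\circ\gamma^{-1}-F=\beta_\gamma$. Then $dF$ descends to a smooth cocycle on $M$. For $m$ large, the weights of $(A,\rho)$ exceed $1$ and all the weights of $\fg$. By Theorem \ref{thm:normal}(1), $dF+df=0$ for some $f\in C^\infty(M,A)$. So $F+f$ belongs to the module, and $(\beta_\gamma)$ is the associated group coboundary.
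\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:solv}]
Assume $\Gamma\subset\mathcal G$. Let $d$ bound the degrees of the polynomials $P$ occurring in a finite generating set of $\Gamma$. The space
$$\widehat\fn=\sum_k\Pol_{\leq kd}(\RR,\fn^k)$$
is a finite-dimensional nilpotent Lie algebra. It is stable under $G$ and under affine changes of $z$. The elements of $\mathcal G$ with $P\in\widehat\fn$ form a Lie group $\widehat H$ containing $\Gamma$.

The group $\widehat H$ is an extension of $(G/N)\times\mathrm{Aff}^+(\RR)$ by $\exp\widehat\fn$, so it is simply connected. It is completely solvable, because $\fg$ and the affine algebra act triangularly on polynomials with values in $\fn^k/\fn^{k+1}$, while $\widehat\fn$ acts trivially on them. The subgroup $\Gamma$ is discrete, since it acts properly discontinuously.

In a simply connected completely solvable group, every closed subgroup is cocompact in a closed connected subgroup (see \cite{Wi}). Let $H\subset\widehat H$ be such a subgroup for $\Gamma$. Both $\Gamma\backslash H$ and $M$ are closed aspherical manifolds with fundamental group $\Gamma$, so $\dim H=\dim M$. The group $H$ acts properly on $\widetilde M$, because $\Gamma$ does and is cocompact in $H$. As $H$ has no non-trivial compact subgroup, it acts freely. Its orbits are then open, so it acts simply transitively.

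Thus $M=\Gamma\backslash H$. The action of $G$ commutes with the left translations of $H$, so it is an action by right translations.
\end{proof}

\end{document}
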